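\documentclass[12pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\def\qed{\quad \rule{1.5ex}{1.5ex} \bigskip}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vM}{\mathbf{M}}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Orthogonal polynomials with holonomic moments and rational recurrence coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all positive measures whose moments satisfy a linear recurrence with polynomial coefficients and whose orthogonal polynomials have recurrence coefficients that are rational functions of the degree. They are the Hermite, Laguerre and Jacobi weights, with masses allowed at endpoints that have an integer exponent, and two families with an algebraic Stieltjes transform, one of which is governed by Schwarz's list.
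\end{abstract}

\section{Holonomic weights}

Let $\mu$ be a positive measure on the real line with infinite support and finite moments $m_k=\int x^k\,d\mu(x)$. We call $\mu$ {\it holonomic} if there are polynomials $\pi_0,\ldots,\pi_d$, not all zero, such that
\begin{equation} \label{eq:holo}
 \pi_0(k)m_k+\pi_1(k)m_{k+1}+\cdots+\pi_d(k)m_{k+d}=0, \qquad k=0,1,2,\ldots.
\end{equation}
This class contains the classical weights and all measures with an algebraic Stieltjes transform, and it is closed under addition and under additive and multiplicative convolution (see, e.g., Stanley \cite{stanley}). A basic example is the Macdonald weight
\[ \rho_\nu(x)=2x^{\nu/2}K_\nu(2\sqrt{x}), \qquad m_k=k!\,\Gamma(k+\nu+1), \]
and more generally the ultra-exponential weights, with $m_k=\prod_{j=1}^r\Gamma(k+\nu_j+1)$.

Prudnikov \cite{prudnikov} asked for the orthogonal polynomials of these weights, and in particular for their recurrence relation. Van Assche and Yakubovich \cite{vay} found that the {\it multiple} orthogonal polynomials for the pair $(\rho_\nu,\rho_{\nu+1})$ have recurrence coefficients which are polynomials in the degree; see also \cite{bcd}, and \cite{kz} for general $r$. For the ordinary orthogonal polynomials Yakubovich \cite{yakubovich} later gave formulas involving determinants. One might suspect that simple formulas need a weight which satisfies a differential equation of the first order, but this is false. The measure with moments $\frac1{2k+1}\binom{3k}{k}$ satisfies no such equation, and its recurrence coefficients are rational functions of the degree (Gessel and Xin \cite{gx}).

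The general question behind Prudnikov's problem is therefore which holonomic weights have an explicit recurrence relation. We give the complete answer when explicit means rational in the degree.

\section{Orthogonal polynomials}

We normalize $m_0=1$. The monic orthogonal polynomials $P_n$ satisfy
\begin{equation} \label{eq:rec}
 y_{n+1}=(z-b_n)y_n-c_ny_{n-1}, \qquad n\geq 0,
\end{equation}
with $c_n>0$, $c_0=1$, $P_{-1}=0$, and their squared norms are $h_n=c_0c_1\cdots c_n$. We say that the {\it recurrence coefficients are rational} if there are rational functions $b$ and $c$ with $b_n=b(n)$ and $c_n=c(n)$ for all large $n$. A second solution of (\ref{eq:rec}) is
\[ Q_{-1}=1, \qquad Q_n(z)=\int\frac{P_n(x)}{z-x}\,d\mu(x)\sim h_nz^{-n-1}, \]
and $S=Q_0$ is the Stieltjes transform of $\mu$.

\begin{theorem} \label{thm:main}
The measure $\mu$ is holonomic and has rational recurrence coefficients if and only if, up to an affine change of variable and a constant factor, one of the following holds.
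\begin{enumerate}
\item[(i)] $\mu=e^{-x^2}dx$ on the real line.
\item[(ii)] $\mu=x^\alpha e^{-x}dx+M_0\delta_0$ on $[0,\infty)$, where $\alpha>-1$, and $M_0=0$ unless $\alpha$ is an integer.
\item[(iii)] $\mu=x^\alpha(1-x)^\beta dx+M_0\delta_0+M_1\delta_1$ on $[0,1]$, where $\alpha,\beta>-1$, $M_0=0$ unless $\alpha$ is an integer, and $M_1=0$ unless $\beta$ is an integer.
\item[(iv)] $US^2+VS+W=0$ with polynomials $U,V,W$ such that
\[ V^2-4UW=z^{2j+1}(z-1)^{2k+1}, \qquad j,k\in\{0,1,2,\ldots\}. \]
\item[(v)] There are rational numbers $\alpha,\beta,u_0$ such that for large $n$, with $u=n+u_0$,
\begin{equation} \label{eq:model}
 b_n=\frac12+\frac{\alpha^2-\beta^2}{8u(u+1)}, \qquad
 c_n=\frac{[4u^2-(\alpha+\beta)^2][4u^2-(\alpha-\beta)^2]}{64u^2(4u^2-1)},
\end{equation}
and the hypergeometric equation with exponent differences $\alpha$, $\beta$, $2u+1$ has only algebraic solutions.
\end{enumerate}
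\end{theorem}

The measures (ii) and (iii) are those of Koornwinder \cite{koornwinder}, with the integrality conditions familiar from the Bochner-Krall problem. That problem, recently solved by Castillo and Shapiro \cite{cs}, assumes a differential equation for the polynomials, and we assume none. Family (iv) contains the Bernstein-Szeg\H{o} weights and corresponds to the rational Darboux transforms of the free Jacobi matrix (see Haine and Iliev \cite{hi}). The coefficients (\ref{eq:model}) belong to the associated Jacobi polynomials \cite{wimp}, and the admissible parameters are given by Schwarz's list \cite{schwarz}, the cyclic case included. The example of Gessel and Xin is the dihedral case $\alpha=2/3$, $\beta=1/2$, $u_0=-1/4$. So the examples are known, and the new statement is that there are no others.

In all five cases $S$ satisfies a Riccati equation with rational coefficients. Since Laguerre, such an equation has been the usual starting point for computing a continued fraction (see, e.g., \cite{chud,magnus}). Theorem \ref{thm:main} shows that a holonomic weight cannot have rational recurrence coefficients without it.

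The proof takes up Sections \ref{sec:growth}--\ref{sec:class}. Its main idea is to continue the density $w$ of $\mu$ analytically, $m$ times around a singular point. Holonomy makes the value of $w$ an exponential polynomial in $m$. Rational recurrence coefficients turn out to do the same for $1/w$, and the two properties together are very restrictive. A related phenomenon for differential equations was found by Harris and Sibuya \cite{hs}.

Here an {\it exponential polynomial} is a finite sum $E(m)=\sum_\rho p_\rho(m)\rho^m$, $m\in\Z$, with nonzero polynomials $p_\rho$ and distinct {\it bases} $\rho\in\C^*$. This representation is unique. We need the following well-known property (see, e.g., \cite{benzaghou}).

\begin{lemma} \label{lem:unit}
Let $E$ and $1/E$ be exponential polynomials, and let the bases of $E$ lie in a finitely generated group $\Gamma\subset\C^*$ with $N$ torsion elements. Then the bases of $1/E$ lie in $\Gamma$, and $k\mapsto E(Nk)$ is a geometric sequence.
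\end{lemma}

{\bf Proof:}
Split $1/E$ according to the cosets of $\Gamma$. The part belonging to $\Gamma$ itself is already an inverse of $E$, so it equals $1/E$. The $N$th powers in $\Gamma$ form a free abelian group. Hence $E(Nk)$ is a unit in a ring of Laurent polynomials over $\C[k]$, that is, a constant times a monomial. \qed

We also recall how $w$ is recovered from (\ref{eq:rec}). If $c_n=O(n^2)$ the moment problem is determinate. For nonreal $z$ every solution with $\sum|f_n|^2/h_n<\infty$ is then a multiple of $Q_n$, so that $S=f_0/f_{-1}$. Suppose such solutions have continuous boundary values $f_n$ and $\tilde f_n$ on the two sides of a real interval, and that these are linearly independent. Since $\tilde f_n$ is proportional to $\overline{f_n}$, we have $f_{-1}\tilde f_{-1}\neq0$. Thus $\mu$ is absolutely continuous on the interval, and
\begin{equation} \label{eq:weight}
 \pm2\pi i\,w=\frac{f_{-1}\tilde f_0-f_0\tilde f_{-1}}{f_{-1}\tilde f_{-1}}
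 =\frac{f_n\tilde f_{n+1}-f_{n+1}\tilde f_n}{h_nf_{-1}\tilde f_{-1}} .
\end{equation}
A solution given for large $n$ is always extended to $n\geq-1$ by (\ref{eq:rec}). Explicitly,
\begin{equation} \label{eq:back}
 h_nf_{-1}=P_{n+1}f_n-P_nf_{n+1}.
\end{equation}

\section{Growth of the recurrence coefficients} \label{sec:growth}

We first show that only the classical rates of growth are possible.

\begin{theorem} \label{thm:growth}
Let $\mu$ be holonomic with rational recurrence coefficients. After an affine change of variable one of the following holds, with a real constant $\gamma$:
\begin{align*}
 &{\rm (H)} && b(n)=O(1/n), && c(n)=n+\gamma+O(1/n), \\
 &{\rm (L)} && b(n)=2n+\gamma+1+O(1/n), && c(n)=n^2+\gamma n+O(1), \\
 &{\rm (J)} && b(n)=O(1/n), && c(n)=1+O(1/n).
\end{align*}
Moreover $\mathcal{L}\mu=0$ for a nonzero differential operator $\mathcal{L}$ with polynomial coefficients. In particular $\mu$ has finitely many atoms, and outside a finite set it has an analytic density $w$ with $\mathcal{L}w=0$.
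\end{theorem}

The reason is arithmetical. We use the theorem of Perron and Kreuser \cite{kreuser}: if a solution of (\ref{eq:holo}) is not eventually zero, then there is a rational number $\kappa$ for which
\begin{equation} \label{eq:perron}
 \limsup_{k\to\infty}\left(|m_k|/k!^{\kappa}\right)^{1/k}
\end{equation}
is the modulus of a nonzero root of a characteristic polynomial, whose coefficients are leading coefficients of some of the $\pi_j$.

{\bf Proof:}
Put $a_n=\sqrt{c_n}$ for $n\geq1$, $a_0=0$, and $\kappa=\max(\deg b,\frac12\deg c)$. Suppose first that $\kappa>0$. After a reflection and a translation, $b_n\geq0$ for all $n$. Let $a_*=\lim a_n/n^\kappa$ and $b_*=\lim b_n/n^\kappa$. We compute (\ref{eq:perron}) from the ratio asymptotics of the orthonormal polynomials $p_n$, in the manner of \cite{kva}.

Fix $y>b_*+2a_*$ and let $x=yN^\kappa$ with $N$ large. The ratios $r_n=p_{n+1}(x)/p_n(x)$ satisfy
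\[ a_{n+1}r_n=x-b_n-a_n/r_{n-1}. \]
By induction $1+\delta\leq r_n\leq x/a_{n+1}$ for $n\leq N$, with $\delta=\delta(y)>0$. The same induction gives $|p_N(t)|\geq p_N(x)$ for real $t$ with $|t|\geq x$, so that
\begin{equation} \label{eq:tail}
 \mu\{|t|\geq x\}\leq p_N(x)^{-2}.
\end{equation}
The largest zero of $p_N$ is $x_N=(b_*+2a_*+o(1))N^\kappa$, by the Rayleigh quotient of the truncated Jacobi matrix. Gauss quadrature does not overestimate even moments, and therefore
\begin{equation} \label{eq:gauss}
 m_{2k}\geq\frac{x_N^{2k}}{\sum_{n<N}p_n(x_N)^2}\geq\frac{x_N^{2k}}{Np_N(x)^2}.
\end{equation}

If $a_*=0$, then $\min_{n\leq N}r_n\to\infty$, so (\ref{eq:perron}) vanishes by (\ref{eq:tail}). On the other hand $\log p_N(x)=O(N\log N)$, and (\ref{eq:gauss}) with $N=\lfloor k/\log k\rfloor$ shows that (\ref{eq:perron}) is infinite for every smaller exponent. This contradicts the theorem of Perron and Kreuser.

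Thus $a_*>0$. For large $n$ the map $r_{n-1}\mapsto r_n$ is a uniform contraction. Hence $r_n\to e^{\theta(t)}$ as $n/N\to t\in(0,1]$, where $\theta(t)>0$ solves $t^\kappa(b_*+2a_*\cosh\theta)=y$. Since $0\leq\log r_n\leq C+\kappa\log(N/(n+1))$, we get $N^{-1}\log p_N(x)\to\int_0^1\theta(t)\,dt$. As $y\downarrow b_*+2a_*$ this integral tends to $\frac12(b_*+2a_*)^{1/\kappa}I$, where
\[ I=\int_{-\infty}^\infty\frac{d\theta}{(b_*+2a_*\cosh\theta)^{1/\kappa}}
 =\int_0^\infty\left(\frac{s}{a_*s^2+b_*s+a_*}\right)^{1/\kappa}\frac{ds}{s}. \]
Now (\ref{eq:tail}) gives $\mu\{|t|\geq x\}\leq\exp(-(I+o(1))x^{1/\kappa})$, and (\ref{eq:gauss}) gives the matching lower bound $m_{2k}\geq x_N^{2k}\exp(-(I+o(1))x_N^{1/\kappa})$. So (\ref{eq:perron}) equals $(\kappa/I)^\kappa$.

Suppose that $\kappa>1$, or that $\kappa=1$ and $b_*\neq2a_*$. Our data consist of finitely many real numbers: the coefficients of $b$, $c$ and the $\pi_j$, and some initial values $b_n,c_n$. The relations (\ref{eq:holo}) are polynomial equations over $\mathbb{Q}$ in these numbers, and by Hilbert's basis theorem finitely many of them imply the rest. The conditions on degrees and leading coefficients, the signs of the initial values, and the signs and finiteness of $b$ and $c$ on a half-line $[n_0,\infty)$ are semialgebraic over $\mathbb{Q}$. By Tarski's principle we may thus assume that all the data are algebraic. Then (\ref{eq:perron}) is algebraic, and so is $I$. But $I$ is transcendental, as we now check.

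If $\kappa=1$, then $I$ is a nonzero algebraic multiple of a logarithm of an algebraic number, and the Hermite-Lindemann theorem applies. If $\kappa>1$ and $b_*=2a_*$, then $I=a_*^{-1/\kappa}B(1/\kappa,1/\kappa)$. This beta value is $\pi$ for $\kappa=2$. Otherwise we use Schneider's theorem \cite{schneider} that $B(p,q)$ is transcendental for rational $p,q$ with $p,q,p+q\notin\Z$. If $\kappa>1$ and $b_*\neq2a_*$, the last integrand is a holomorphic differential on a cyclic cover of the $s$-sphere, totally ramified over $0$ and $\infty$. The path from $0$ to $\infty$ on one sheet and back on another is closed and gives the period $(1-e^{2\pi i/\kappa})I\neq0$. By W\"ustholz's theorem (see \cite{hw}), a nonzero period of a holomorphic differential on a smooth projective curve, both defined over $\overline{\mathbb{Q}}$, is transcendental.

There remain $\kappa=1/2$, which gives (H), $\kappa=1$ with $b_*=2a_*$, which gives (L), and $\kappa\leq0$. In all these cases $\mu$ has exponentially decreasing tails. Let $\mathcal{L}$ be the adjoint of $\sum_jx^j\pi_j(x\,d/dx)$. The Fourier transform of $\mathcal{L}\mu$ is analytic in a strip, and by (\ref{eq:holo}) all its derivatives vanish at the origin. Hence $\mathcal{L}\mu=0$. Finally, if $\kappa\leq0$ and $c_n\to0$, then the Jacobi matrix is a scalar plus a compact operator, and $\mu$ would have infinitely many atoms. So $\kappa\leq0$ gives (J). \qed

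\section{Differential properties} \label{sec:diff}

This section is formal. The recurrence coefficients are rational but may be complex, with $c_n\neq0$, and $S$ and $Q_n$ are series in $1/z$. Note that $S\notin\C(z)$. We call $S$ {\it quadratic} if it has degree two over $\C(z)$. Write (\ref{eq:rec}) as
\[ Y_{n+1}=T_nY_n, \qquad Y_n=\begin{pmatrix}y_n\\y_{n-1}\end{pmatrix}, \qquad
 T_n=\begin{pmatrix}z-b_n&-c_n\\1&0\end{pmatrix}. \]
A Riccati equation
\begin{equation} \label{eq:riccati}
 S'=R_2S^2+R_1S+R_0, \qquad R_0,R_1,R_2\in\C(z),
\end{equation}
is the equation for $y_0/y_{-1}$ that comes from the system $Y_0'=A_0Y_0$ with
\[ A_0=\begin{pmatrix}R_1/2&R_0\\-R_2&-R_1/2\end{pmatrix}. \]
This system is equivalent to $Y_n'=A_nY_n$, where the traceless matrices $A_n$ satisfy
\begin{equation} \label{eq:lax}
 A_{n+1}T_n-T_nA_n=T_n'.
\end{equation}
Since $T_n$ and $T_n^{-1}$ are polynomial, all $A_n$ have the same finite poles, with the same orders. In the same way an equation $0=R_2S^2+R_1S+R_0$ gives traceless matrices with
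\begin{equation} \label{eq:comm}
 X_{n+1}T_n=T_nX_n.
\end{equation}
A solution of (\ref{eq:lax}) or (\ref{eq:comm}) is called {\it rational} if for large $n$ it is given by a rational function of $n$ and $z$.

\begin{theorem} \label{thm:lax}
\begin{enumerate}
\item[(a)] A rational traceless solution of (\ref{eq:lax}) comes from an equation (\ref{eq:riccati}) for $S$. If (\ref{eq:comm}) has a nonzero rational traceless solution, then $S$ is quadratic.
\item[(b)] The solution of (\ref{eq:comm}) that comes from a quadratic equation for $S$ is rational.
\item[(c)] If $S$ satisfies (\ref{eq:riccati}) and is not quadratic, then $A_n$ is rational.
\end{enumerate}
\end{theorem}

{\bf Proof:}
Let
\[ \Psi_n=\begin{pmatrix}P_n&Q_n\\P_{n-1}&Q_{n-1}\end{pmatrix}, \qquad \det\Psi_n=h_{n-1}. \]
By (\ref{eq:lax}) we have $A_n\Psi_n-\Psi_n'=\Psi_nB$ with a traceless matrix $B$ independent of $n$. For $n=0$ we see that (\ref{eq:riccati}) means $B_{12}=0$. If $A_n$ is rational, the second column of the left side is $O(z^{C-n})$ with $C$ fixed, which forces $B_{12}=0$. The same argument applies to $X_n\Psi_n=\Psi_nB$. This proves (a).

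Conversely let $B_{12}=0$, and put $\phi=B_{11}$, $\sigma_3=\diag(1,-1)$ and
\[ \Phi_n=\Psi_n\diag\left(\frac1{P_n},\frac{P_n}{h_{n-1}}\right)
 =I+\frac1z\begin{pmatrix}0&c_n\\1&0\end{pmatrix}+O(z^{-2}). \]
The entries of $\Phi_n$ are rational expressions in the continued fractions $P_{n-1}/P_n$ and $Q_n/Q_{n-1}$. So each of their coefficients is, for large $n$, a rational function of $n$. We have
\begin{equation} \label{eq:Aexp}
 A_n=\Phi_n'\Phi_n^{-1}+\left(\frac{P_n'}{P_n}+\phi\right)\Phi_n\sigma_3\Phi_n^{-1}+O(z^{C-2n}),
\end{equation}
and similarly $X_n=\phi\,\Phi_n\sigma_3\Phi_n^{-1}+O(z^{C-2n})$. These matrices have a fixed denominator, so they are determined by a fixed number of terms of their expansions. This proves (b).

Each coefficient $\Sigma(n)$ of $P_n'/P_n$ has a rational difference $\Sigma(n+1)-\Sigma(n)$ for large $n$. Thus $A_n=A_n^{(0)}+\sum_i\Sigma_i(n)A_n^{(i)}$ with rational $A_n^{(i)}$ and finitely many such sequences $\Sigma_i$. We may take $1,\Sigma_1,\Sigma_2,\ldots$ linearly independent over $\C(n)$. Comparing the coefficients of $\Sigma_i$ in (\ref{eq:lax}) shows that $A_n^{(i)}$, $i\geq1$, is a traceless solution of (\ref{eq:comm}). It vanishes by (a). \qed

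The leading coefficient of $A_n$ at a pole $z_0$ satisfies (\ref{eq:comm}) at $z=z_0$. This will restrict the poles.

\begin{lemma} \label{lem:local}
Let $X(n)\neq0$ be a traceless matrix over $\C(n)$ which satisfies (\ref{eq:comm}) at $z=z_0$. Then $X(n)$ has an eigenvector $(r(n),1)^T$, where $r\neq0$ is rational and
\begin{equation} \label{eq:r}
 r(n+1)+\frac{c(n)}{r(n)}=z_0-b(n).
\end{equation}
If $X(n)$ is nilpotent, there is moreover a rational function $\epsilon\neq0$ with
\begin{equation} \label{eq:square}
 c(n)=r(n)^2\,\frac{\epsilon(n)}{\epsilon(n+1)}.
\end{equation}
\end{lemma}

{\bf Proof:}
The eigenvalues of $X(n)$ do not depend on $n$. The eigenspace for one of them is a line defined over $\C(n)$, and $T_n$ maps it to the line for $n+1$. It cannot be a coordinate axis, so it is spanned by $v(n)=(r(n),1)^T$, and $T_nv(n)=r(n)v(n+1)$. This is (\ref{eq:r}). In the nilpotent case $X(n)Y=\epsilon(n)\det(v(n),Y)\,v(n)$, and substitution in (\ref{eq:comm}) gives (\ref{eq:square}). \qed

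\section{Unbounded support}

\begin{theorem} \label{thm:unbounded}
Let $\mu$ be holonomic with rational recurrence coefficients. In case {\rm (H)} it is Gaussian. In case {\rm (L)} it is a multiple of $x^\alpha e^{-x}dx+M_0\delta_0$ on $[0,\infty)$.
\end{theorem}

We solve (\ref{eq:rec}) by Laplace's method (see, e.g., N\"orlund \cite{norlund}), which extends the usual integrals for the Hermite and Laguerre functions. Two rational functions that vanish at infinity can always be written as
\[ \ve^T(n-\vM)^{-1}\va_0, \qquad \ve^T(n-\vM)^{-1}\va_1, \]
with a constant matrix $\vM$ and constant vectors $\ve,\va_0,\va_1$.

We also use a standard fact about a system $Y'=t^pB(t)Y$, $p\geq0$, with $B$ holomorphic at infinity (see, e.g., \cite{sibuya}). Suppose that $B(\infty)$ has a simple eigenvalue $\lambda\neq0$ and no other nonzero eigenvalue. Near a ray on which $\lambda t^{p+1}<0$ there is a unique {\it recessive} solution, asymptotic to the formal solution that belongs to $\lambda$. This asymptotic formula holds for $|\arg(-\lambda t^{p+1})|\leq\pi$. If $B$ is holomorphic in a parameter, then so is the solution, and the formula is locally uniform in the parameter.

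{\bf Proof:}
We begin with case (H). Write $b(n)=\ve^T(n-\vM)^{-1}\va_0$ and $c(n)=n+\gamma+\ve^T(n-\vM)^{-1}\va_1$, and consider, for a scalar $\psi$ and a vector $\chi$, the system
\[ \psi'=\left(t-z+\frac\gamma t\right)\psi+\frac{\ve^T\chi}{t}, \qquad
 \chi'=-\frac{\vM\chi}{t}-\left(\va_0+\frac{\va_1}{t}\right)\psi. \]
It has recessive solutions with $\psi\sim e^{t^2/2-zt}t^\gamma$ as $t\to\pm i\infty$. At the origin all solutions are $O(|t|^{-C})$, with an exponent independent of $z$. For large $n$ the functions
\[ f_n^\pm(z)=\int_0^{\pm i\infty}t^n\psi(t)\,dt \]
are therefore entire. Integration by parts gives $(n-\vM)\int t^{n-1}\chi\,dt=\va_0f^\pm_n+\va_1f^\pm_{n-1}$ from the second equation, and then (\ref{eq:rec}) from the first. As $n\to\infty$ the main contribution comes from $|t|=\sqrt n+O(1)$, and
\[ f_n^\pm(z)\sim C_\pm(\pm i)^nn^{(n+\gamma)/2}e^{-n/2}e^{\mp iz\sqrt n-z^2/4}. \]
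So (\ref{eq:weight}) applies and gives $1/w=Ce^{z^2/2}f_{-1}^+f_{-1}^-$. Thus $w$ is meromorphic in $\C$ and has no zeros. Since $\mathcal{L}w=0$, it has finitely many poles and finite order. Hence $w$ is the exponential of a polynomial divided by a polynomial, and $w'/w$ is rational.

Next we show, in four steps, that $w'/w$ is also rational in case (L).

{\it Step 1: an integral representation.}
Put $f_n=(-1)^nn!\,v_n$, and write
\[ b(n)=2n+\gamma+1-\ve^T(n-\vM)^{-1}\va_0, \qquad
 \frac{c(n)}{n}=n+\gamma+\ve^T(n-\vM)^{-1}\va_1. \]
Then (\ref{eq:rec}) becomes $(n+1)v_{n+1}+(z-b(n))v_n+c(n)v_{n-1}/n=0$. Consider
\begin{equation} \label{eq:Lsys}
\begin{split}
 \psi'&=\left(z+\frac\gamma s-\frac1{1+s}\right)\psi+\frac{\ve^T\chi}{s(1+s)}, \\
 \chi'&=-\frac{\vM\chi}{s(1+s)}-\left(\va_0+\va_1+\frac{\va_1}{s}\right)\psi.
\end{split}
\end{equation}
Let $\xi=-z$ vary on the Riemann surface of the logarithm. Take the recessive solution with $\psi\sim e^{-\xi s}s^{\gamma-1}$ on the ray $\arg s=-\arg\xi$, and for large $n$ put
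\begin{equation} \label{eq:v}
 v_n(\xi)=\int_0^\infty\left(\frac{s}{1+s}\right)^n\psi(s)\,ds.
\end{equation}
The path goes from $0$ to $2$, follows the circle $|s|=2$ to that ray, and then follows the ray. Integration by parts shows as before that (\ref{eq:v}) solves the recurrence, and $v_n$ is holomorphic on the whole surface. For $|\arg\xi|\leq\pi$ the saddle point $s=\sqrt{n/\xi}$ gives
\[ v_n\sim\sqrt\pi\,e^{\xi/2}(n/\xi)^{\gamma/2}(n\xi)^{-1/4}e^{-2\sqrt{n\xi}}, \qquad
 v_{n+1}-v_n\sim-\sqrt{\xi/n}\;v_n. \]
It follows that $S=f_0/f_{-1}$ is meromorphic off $[0,\infty)$, so $\mu$ consists of its finitely many atoms on $(-\infty,0]$. On $(0,\infty)$, formula (\ref{eq:weight}) gives
\begin{equation} \label{eq:wL}
 1/w(z)=Cz^\gamma e^zf_{-1}(ze^{i\pi})f_{-1}(ze^{-i\pi}),
\end{equation}
where $f_{-1}$ is written as a function of $\xi$.

{\it Step 2: turning around the origin.}
Replace $\xi$ by $\xi e^{2\pi im}$. The system (\ref{eq:Lsys}) is unchanged, the recessive solution is multiplied by $e^{-2\pi i\gamma m}$, and the path acquires $m$ turns along the circle. Each turn acts on the solutions by the same monodromy matrix. Hence $v_n(\xi e^{2\pi im})$ is an exponential polynomial in $m$. By (\ref{eq:back}) and (\ref{eq:wL}), so is $1/w(ze^{2\pi im})$.

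On the other hand, the functions $w(ze^{2\pi im})$ lie in the finite-dimensional space of meromorphic solutions of $\mathcal{L}w=0$ on the surface. So $w(ze^{2\pi im})$ is an exponential polynomial in $m$, with bases independent of $z$ and coefficients meromorphic in $z$. By Lemma \ref{lem:unit} there are constants $N$ and $\rho$ with $w(ze^{2\pi iN})=\rho w(z)$. Therefore
\[ w(z)=z^\delta W(z^{1/N}), \]
where $W$ is meromorphic in $\C^*$, without zeros and with finitely many poles.

{\it Step 3: behavior at the origin.}
In the variable $t=\xi s$ the system is
\begin{equation} \label{eq:Lscaled}
\begin{split}
 \dot\psi&=\left(-1+\frac\gamma t-\frac1{t+\xi}\right)\psi+\frac{\xi\,\ve^T\chi}{t(t+\xi)}, \\
 \dot\chi&=-\frac{\xi\,\vM\chi}{t(t+\xi)}-\left(\frac{\va_0+\va_1}{\xi}+\frac{\va_1}{t}\right)\psi.
\end{split}
\end{equation}
As a system for $(\psi,\xi\chi)$ it is holomorphic in $|\xi|\leq1/2$ for $t\geq1$. There we thus have $\xi^{\gamma-1}(\psi,\xi\chi)=O(e^{-t}t^{\gamma-1})$ uniformly. For $2\leq|s|\leq1/|\xi|$ the system (\ref{eq:Lsys}), written for $(\psi,\chi/s)$, has coefficients $O(1/|s|)$. By Gronwall's inequality $v_n=O(|\xi|^{-C})$ as $\xi\to0$ with bounded argument. So $1/W$ has at most a pole at $0$. Since $W$ has finite order at infinity, we obtain
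\begin{equation} \label{eq:wform}
 w(z)=z^{\delta'}\,\frac{\exp U(z^{1/N})}{V(z^{1/N})}
\end{equation}
with polynomials $U$ and $V$.

{\it Step 4: behavior at infinity.}
We claim that, as $z\to+\infty$, the function $z+\log w(z)$ has an asymptotic expansion in $z^{-k}$ and $z^{-k}\log z$ with integers $k\geq0$. Let $\xi=ze^{\pm i\pi}$ and $\varepsilon=1/\xi$, and integrate in (\ref{eq:v}) along $\arg t=\pm\pi/4$. On this ray $\partial_\varepsilon^j(t+\xi)^{-1}=O(|t|^{j-1})$ for $j\geq0$, uniformly up to $\varepsilon=0$. By (\ref{eq:Lscaled}), $\eta=\chi/\psi$ satisfies
\[ \dot\eta=\eta-\varepsilon(\va_0+\va_1)+\frac{q_0(\eta)}{t}+\frac{q_1(\eta)}{t+\xi} \]
with fixed quadratic maps $q_0,q_1$. This equation has a formal solution in powers of $1/t$ and $1/(t+\xi)$, with coefficients polynomial in $\varepsilon$. Let $\eta_K$ be the sum of its terms of total degree less than $K$. The equation for $\eta-\eta_K$, integrated from $t$ to $\infty$ against the kernel $e^{t-t'}$, is a contraction for $|t|\geq|t_0|$ if $|t_0|$ is large. Its fixed point gives the recessive solution. Differentiating the integral equation we find
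\begin{equation} \label{eq:eta}
 \partial_\varepsilon^j(\eta-\eta_K)=O(|t|^{j-K}), \qquad 0\leq j<K.
\end{equation}
Hence these derivatives of $\psi(t)/\psi(t_0)$ decrease exponentially in $t$, and
\[ \frac{\xi^{n+1}v_n}{\psi(t_0)}=\int_0^\infty\frac{t^n}{(1+\varepsilon t)^n}\,\frac{\psi(t)}{\psi(t_0)}\,dt \]
is $K-1$ times continuously differentiable up to $\varepsilon=0$. Its value at $\varepsilon=0$ is asymptotic to a nonzero multiple of $\Gamma(n+\gamma+1)$, and so is nonzero for a fixed large $n$. By (\ref{eq:back}), $f_{-1}/\psi(t_0)$ is equally smooth and nonzero at $\varepsilon=0$. Finally, the normalization at infinity gives
\[ \log\psi(t_0)=-t_0+\gamma\log\frac{t_0}{\xi}-\log(1+\varepsilon t_0)
 -\int_{t_0}^\infty\left(\frac1t-\frac1{t+\xi}\right)\ve^T\eta\,dt. \]
The contribution of $\eta-\eta_K$ is $K-1$ times continuously differentiable by (\ref{eq:eta}). That of $\eta_K$ is a rational function of $\xi$ plus a rational multiple of $\log(1+\xi/t_0)$, and is $O(\log z)$. As $K$ is arbitrary, the claim follows from (\ref{eq:wL}).

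Comparison with (\ref{eq:wform}) shows that no fractional powers occur in the expansion of $\log w$. So $w(z)$ is a power of $z$ times $e^{-z}$, divided by a polynomial in $z$.

We can now finish both cases. For a polynomial $p$ that vanishes to high order at the origin, the atoms and the poles of $w'/w$, we have $(p\mu)'=(p'+pw'/w)\mu$. Thus $S$ satisfies (\ref{eq:riccati}) with $R_2=0$ and $R_1=w'/w$. The series $S$ diverges, so it is not quadratic. By Theorem \ref{thm:lax}(c) and Lemma \ref{lem:local}, equation (\ref{eq:r}) has a rational solution at each pole $z_0$ of $R_0$ or $R_1$. Every atom of $\mu$ and every pole of $w$ is such a point.

In case (H) the two terms on the left of (\ref{eq:r}) have different degrees, one of them positive, while the right side is bounded. So there is no such $z_0$, and the measure has a density which is the exponential of a polynomial. By the growth of the moments found in Section \ref{sec:growth}, this polynomial has degree two. In case (L) we must have $r(n)=-n+r_0+O(1/n)$. The left side of (\ref{eq:r}) is then $-2n-\gamma-1+O(1/n)$, so $z_0=0$. \qed

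\section{Bounded support}

\begin{theorem} \label{thm:bounded}
Let $\mu$ be holonomic with rational recurrence coefficients, in case {\rm (J)}, and suppose that $S$ is not quadratic. Then (\ref{eq:lax}) has a rational traceless solution whose only finite poles in $z$ are $\pm2$. Moreover either $S$ is algebraic, or $\mu$ is a Jacobi weight on $[-2,2]$ with possible masses at the endpoints.
\end{theorem}

Here we let $n$ be complex and compare the solutions normalized at $n=+\infty$ and at $n=-\infty$, as in Birkhoff's theory \cite{birkhoff}. Lemma \ref{lem:unit} will show that the connection between them does not depend on $z$. That such a property leads to a differential equation is the usual principle of isomonodromic deformation (see, e.g., \cite{krichever}).

{\bf Proof:}
{\it Step 1: two solutions.}
Put $z=\zeta+1/\zeta$ and $\zeta=e^{i\theta}$, with $\Im\theta\geq0$ and $\theta\notin\pi\Z$. We look for solutions
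\[ f(n)=e^{in\theta}F(n,\zeta), \qquad g(n)=e^{-in\theta}G(n,\zeta) \]
of the recurrence with coefficients $b(n),c(n)$. This means
\begin{align*}
 c(n)F(n-1)&=(1+\zeta^2-\zeta b(n))F(n)-\zeta^2F(n+1), \\
 G(n+1)&=(1+\zeta^2-\zeta b(n))G(n)-\zeta^2c(n)G(n-1).
\end{align*}
Let $b^*=\lim nb(n)$, $c^*=\lim n(c(n)-1)$ and $\gamma(\zeta)=(c^*+b^*\zeta)/(1-\zeta^2)$. There are solutions, holomorphic for large $n$ in the indicated sectors, with
\begin{equation} \label{eq:jost}
 F\sim n^{\gamma}\quad(|\arg n|\leq3\pi/4), \qquad
 G\sim(-n)^{c^*-\gamma}\quad(|\arg(-n)|\leq3\pi/4).
\end{equation}
They are holomorphic in $|\zeta|<1$ and of class $C^1$ for $|\zeta|\leq1$, $\zeta\neq\pm1$. On compact subsets of the latter set (\ref{eq:jost}) is uniform, and the quotients of the two sides have bounded $\zeta$-derivatives.

To see this, write the equation for $F$ as a system $V(n)=U(n)V(n+1)$. The matrix $U(\infty)$ has the distinct eigenvalues $1$ and $\zeta^2$. For any $K$, a substitution polynomial in $1/n$ and the removal of the factor $n^\gamma$ bring $U$ to the form $\diag(1,\lambda(n))+E(n)$, with $\lambda(n)=\zeta^2+O(1/n)$ and $E(n)=O(n^{-K})$. We then solve
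\[ V(n)=\begin{pmatrix}1\\0\end{pmatrix}+\sum_{k=0}^\infty
 \diag\Bigl(1,\prod_{j=0}^{k-1}\lambda(n+j)\Bigr)E(n+k)V(n+k+1). \]
In the sector, $|n+k|$ is comparable to $|n|+k$. The product and its $\zeta$-derivative are $O((1+k)^C)$, with an exponent independent of $K$. For large $K$ the iteration thus converges, together with its $\zeta$-derivative. For $|\zeta|<1$ the result is the minimal solution, so it does not depend on the choices made. The same construction along $n,n-1,\ldots$ gives $G$.

The recurrence continues $F$ and $G$ meromorphically to all $n$. Call a class modulo $\Z$ {\it exceptional} if it contains $0$, a pole of $b$, or a zero or pole of $c$. The poles of $F$ and $G$ lie in these finitely many classes, and their orders are bounded independently of $\zeta$. Let $\Lambda$ be the quotient of products of gamma functions with $\Lambda(n)=c(n)\Lambda(n-1)$ and $\Lambda(n)\sim n^{c^*}$. For two solutions the bracket
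\[ [y,\tilde y]=\frac{y(n)\tilde y(n+1)-y(n+1)\tilde y(n)}{(\zeta^{-1}-\zeta)\Lambda(n)} \]
has period one, so it is a function of $q=e^{2\pi in}$. The bracket $D=[f,g]$ depends on $\theta$ only through $\zeta$, and
\begin{equation} \label{eq:Dlim}
 D\to e^{\mp i\pi(c^*-\gamma)}, \qquad n\to\pm i\infty.
\end{equation}
Hence $D$ is a rational function of $q$ with a fixed denominator, finite and nonzero at $q=0$ and $q=\infty$. For $\zeta=0$ we have $F=\Lambda$, $G=1$ and $D=1$.

{\it Step 2: continuation of the weight.}
For $\theta$ in the real interval $I_m=(m\pi,(m+1)\pi)$, let $\tilde f$ and $\tilde g$ be the solutions with $\theta$ replaced by $-\theta$. Then $[f,\tilde f]=1$, and with $N=[\tilde f,g]$ we have
\begin{equation} \label{eq:three}
 \frac{\tilde f}{f}=H+\frac ND, \qquad H=\frac{g}{Df}.
\end{equation}
By (\ref{eq:jost}), $N=O(|n|^C|q|^{-\theta/\pi})$ as $n\to\pm i\infty$. So $q^mN$ is rational in $q$, finite at $0$ and zero at $\infty$. The residues of $(N/D)q^m\,dq/(q-1)$ in $\C^*$ therefore add up to zero. For a large integer $n$ the function $\tilde f(s)/f(s)$ is holomorphic in the strip $|\Re s-n|\leq2$, and (\ref{eq:three}) gives
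\begin{equation} \label{eq:res}
 \frac{\tilde f(n)}{f(n)}=E_m(\theta):=\sum_s\mathop{\rm Res}_s\,H(s)\,
 \frac{2\pi i\,e^{2\pi i(m+1)s}}{e^{2\pi is}-1}, \qquad \theta\in I_m.
\end{equation}
The sum is over one point of the strip in each class that is exceptional or contains a zero of $D$, with $n$ representing $\Z$. The choice of the other points does not matter, because
\begin{equation} \label{eq:Hdiff}
 H(s+1)-H(s)=\frac{(\zeta^{-1}-\zeta)\Lambda(s)}{f(s)f(s+1)}
\end{equation}
is holomorphic for large $\Re s$.

Let $\Omega$ be the half-plane $\Im\theta>0$ with small equal half-discs around the points of $\pi\Z$ removed, and fix $n$ large enough for all $\theta\in\Omega$. Writing the residues as contour integrals, we see that $E_m$ is holomorphic in $\Omega$ and continuous up to the real axis. By (\ref{eq:weight}) and $[f,\tilde f]=1$, the function $J=\tilde f_0/\tilde f_{-1}-S=\pm2\pi i\,w(2\cos\theta)$ equals $C(\zeta^{-1}-\zeta)/(f_{-1}\tilde f_{-1})$. Since $f_n=f_{-1}Q_n$ and $\tilde f_n=\tilde f_{-1}(Q_n+P_nJ)$, its restriction $J_m$ to $I_m$ satisfies
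\begin{equation} \label{eq:Jm}
 \frac1{J_m}=\frac{f_{-1}^2}{C(\zeta^{-1}-\zeta)}\,E_m-\frac{P_n}{Q_n}.
\end{equation}
So each $J_m$ continues meromorphically to $\Omega$. For $\theta$ outside a discrete set, $1/J_m(\theta)$ is an exponential polynomial in $m$.

Every nonexceptional zero $q=e^{2\pi is}$ of $D$ is one of its bases. Indeed, $g(s)$ and $g(s+1)$ cannot both vanish, by (\ref{eq:jost}) and the recurrence. In view of (\ref{eq:Hdiff}), $H$ thus has a pole at $s$.

{\it Step 3: $D$ is constant.}
The functions $J_m$ lie in the finite-dimensional space of meromorphic solutions in $\Omega$ of the equation $\mathcal{L}w=0$, written in the variable $\theta$. Translation by $2\pi$ acts on this space, and $J_{m+2}(\theta)=J_m(\theta-2\pi)$. So $J_m(\theta)$ is an exponential polynomial in $m$ whose bases lie in a fixed finite set. By Lemma \ref{lem:unit} the zeros of $D$ lie in a fixed countable set. They depend continuously on $\zeta$, so they do not move, and for $\zeta=0$ we know that $D=1$. Hence $D$ is independent of $q$. Now (\ref{eq:Dlim}) shows that $c^*-\gamma(\zeta)$ is an integer for all $\zeta$. We conclude that
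\begin{equation} \label{eq:D1}
 b^*=c^*=\gamma=0, \qquad D=1.
\end{equation}

{\it Step 4: the differential equation.}
Take $\theta\in I_0$, and put $\tilde N=[f,\tilde g]$ and $L=[\tilde g,g]$. By (\ref{eq:jost}) and (\ref{eq:D1}), $L=\prod_{k\in\Z}c(n+k)$, which does not depend on $\theta$. Also $[\tilde f,\tilde g]=-1$. Therefore
\begin{equation} \label{eq:conn}
 \tilde f=g+Nf, \qquad \tilde g=Lf+\tilde Ng, \qquad N\tilde N=L-1.
\end{equation}
Both $N$ and $\tilde N$ are rational in $q$ with a fixed denominator and finite at $0$ and $\infty$. The first vanishes at $\infty$ and the second at $0$, so they are determined by their principal parts. These are the principal parts of $-g/f$ far to the right and of $-Lf/g$ far to the left. Hence $N$ and $\tilde N$ continue holomorphically to $\Im\theta>0$, and $N\tilde N=L-1$ remains true.

If $L\not\equiv1$, the zeros of the numerators are confined to a fixed finite set. So $N=\nu(\theta)N_0(q)$ and $\tilde N=\tilde N_0(q)/\nu(\theta)$, where $\nu$ is holomorphic in $\Im\theta>0$, of class $C^1$ up to $I_0$, and never zero. If $L\equiv1$, then $N=\tilde N=0$, because $\tilde N(n)=-\overline{N(\bar n)}$ on $I_0$. In that case we take $\nu=1$.

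Let $Y(n,\theta)$ be the fundamental matrix of $Y(n+1)=T_nY(n)$ formed from $\nu^{1/2}f$ and $\nu^{-1/2}g$. Let $A(n,\theta)$ be the traceless part of $(\partial Y/\partial z)Y^{-1}$. It satisfies (\ref{eq:lax}). For nonexceptional $n$ it is holomorphic in $\Im\theta>0$ and continuous up to $I_0$. By (\ref{eq:conn}), on $I_0$ each of the pairs
\[ (\nu^{1/2}f,\ \nu^{-1/2}\tilde f), \qquad (\nu^{1/2}\tilde g,\ \nu^{-1/2}g) \]
differs from the pair defining $Y$ by a matrix independent of $\theta$. So they give the same $A$. The first pair shows that $A=O(n)$ in the right sector, and the second that $A=O(n)$ in the left sector. Thus $A$ is rational in $n$. More precisely,
\[ A(n,\theta)=\frac1{d(n)}\sum_{k=0}^{k_0}A^{[k]}(\theta)\,n^k \]
with a fixed polynomial $d$, first on a compact subinterval of $I_0$ and then everywhere by analytic continuation.

Equation (\ref{eq:lax}) is a finite linear system over $\C[z]$ for the traceless matrices $A^{[k]}$. By Theorem \ref{thm:lax}(a) the homogeneous system has only the zero solution over $\C(z)$. Hence the $A^{[k]}$ are rational in $z$. They are finite at every $z\neq\pm2$, which proves the first assertion.

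{\it Step 5: the Riccati equation.}
By Theorem \ref{thm:lax}(a), $S$ satisfies (\ref{eq:riccati}) with finite poles only at $\pm2$. Suppose $R_2\neq0$. Then $S^{(k)}$ is a polynomial in $S$ over $\C(z)$ of exact degree $k+1$. The linear differential equation for $S$ that expresses (\ref{eq:holo}) becomes a nontrivial polynomial equation, so $S$ is algebraic.

If $R_2=0$, there are no atoms other than $\pm2$, and $w'=R_1w$. So $w=(2+x)^\alpha(2-x)^\beta e^{R(x)}$, where $R$ is rational with poles at most at $\pm2$ and $\infty$. By (\ref{eq:D1}) the points $s$ in (\ref{eq:res}) are fixed. Then (\ref{eq:res}) and (\ref{eq:Jm}) show that $1/J_0=O(|z|^C)$ as $\Im\theta\to\infty$ with $|\Re\theta|\leq\pi$. Hence $R$ has no pole at infinity. By (\ref{eq:D1}) we also have $\sum(|b_n|+|c_n-1|)<\infty$, which implies Szeg\H{o}'s condition $\int_0^\pi\log w(2\cos\theta)\,d\theta>-\infty$ (Killip and Simon \cite{ks}). Together with the integrability of $w$, this excludes poles at $\pm2$. So $R$ is constant. \qed

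\section{Recurrence relation} \label{sec:class}

We now prove Theorem \ref{thm:main}. The measures listed there are holonomic, and the Gaussian case is classical. By Theorems \ref{thm:growth}, \ref{thm:unbounded} and \ref{thm:bounded} it remains to decide when the recurrence coefficients are rational in three situations: a Laguerre or Jacobi weight with masses at the endpoints, a quadratic $S$, and an algebraic $S$ of degree at least three. In case (J) we move the interval to $[0,1]$, so that $b_n\to1/2$ and $c_n\to1/16$.

\bigskip
{\bf Proof of Theorem \ref{thm:main}:}
{\it Masses at the endpoints.}
Let $p_n$, $b_n^0$, $c_n^0$ belong to the classical weight without masses, and let $K_n(x,y)=\sum_{k<n}p_k(x)p_k(y)$. Adding positive masses $M_e$ at one or two endpoints $e$ multiplies the $n$th Hankel determinant by
\[ \tau_n=\det\bigl(\delta_{ee'}+M_eK_n(e,e')\bigr), \qquad\text{so that}\qquad
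 \frac{c_n}{c_n^0}=\frac{\tau_{n+1}\tau_{n-1}}{\tau_n^2}. \]
By the Christoffel-Darboux formula $K_n(e,e')/(p_n(e)p_n(e'))$ is rational in $n$. Up to a rational factor, $p_n(0)^2$ equals
\[ \frac{\Gamma(n+\alpha)}{\Gamma(n)}\quad\text{(Laguerre)}, \qquad
 \frac{\Gamma(n+\alpha)\Gamma(n+\alpha+\beta)}{\Gamma(n)\Gamma(n+\beta)}\quad\text{(Jacobi)}. \]
This is rational exactly when $\alpha\in\Z$ or, for Jacobi, $\alpha,\beta\in\frac12+\Z$. In the last case $S$ is quadratic, which is treated below. At the endpoint $1$ the roles of $\alpha$ and $\beta$ are exchanged.

If $p_n(e)^2$ is rational at every mass point, then $\tau_n$ and $c_n$ are rational. So is $b_n$, since the masses change the second coefficient of the monic polynomial by
\[ -\sqrt{c_n^0}\,\sum_{e,e'}p_n(e)\bigl[(\diag(1/M_e)+K_n)^{-1}\bigr]_{ee'}\,p_{n-1}(e'), \]
which is then rational.

Conversely let $c_n$ be rational. Products of powers of gamma functions, taken modulo rational functions, form a free abelian group, on which we fix a total group order. Terms in different classes are linearly independent over $\C(n)$. The expansion of $\tau_n$ in principal minors consists of positive terms of this kind, so no cancellation occurs. Suppose that more than one class is present, and write $\tau_n=t_n+t_n'+\cdots$, starting with the two highest. Compare the two highest classes in $\tau_{n+1}\tau_{n-1}=(c_n/c_n^0)\tau_n^2$. We find that $t_n'/t_n$ has vanishing second difference, so it is rational, a contradiction. Thus all the terms are in the class of $1$, and each $p_n(e)^2$ is rational. This gives (ii) and (iii).

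{\it Quadratic $S$.}
Let $US^2+VS+W=0$ with coprime polynomials, let $\Delta=V^2-4UW$, and suppose that the recurrence coefficients are rational. The corresponding polynomial matrices $X_n$ are rational in $n$ by Theorem \ref{thm:lax}(b). At a zero $z_0$ of $\Delta$ they are nonzero and nilpotent. By (\ref{eq:square}) we have $r(\infty)=\pm1/4$, and then (\ref{eq:r}) gives $z_0\in\{0,1\}$. Since $\sqrt\Delta$ is meromorphic at infinity and not rational, both multiplicities are odd. This is (iv).

Conversely assume (iv), and put $z=(1+\zeta)^2/(4\zeta)$, so that $S\in\C(\zeta)$ near $\zeta=0$. The space $\mathcal{M}=\C[z]+\C[z]S$ is a module over $\C[z,\sqrt\Delta]$. This ring contains $z^j(z-1)^k\mathcal{O}$, where $\mathcal{O}=\C[\zeta,\zeta^{-1}]$. As $\mathcal{O}$ is a principal ideal domain, there is an $\omega\in\C(\zeta)$ with
\[ z^j(z-1)^k\mathcal{O}\subset\omega\mathcal{M}\subset\mathcal{O}. \]
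So $\omega\mathcal{M}$ is defined by finitely many linear conditions, each involving derivatives at just one of the points $\zeta=\pm1$. From $Q_n(\zeta)=Q_n(1/\zeta)+P_n\,(S(\zeta)-S(1/\zeta))$ we see that, for large $n$,
\[ \omega Q_n=\zeta^n\sum_{i=i_0}^{i_1}e_i(n)\zeta^i, \qquad e_{i_0}(n)e_{i_1}(n)\neq0, \]
with fixed $i_0,i_1$. If an element $\omega(PS-R)$ of $\omega\mathcal{M}$ involves only these powers of $\zeta$, then $\deg P\leq n$ and $PS-R=O(z^{-n-1})$, so it is a multiple of $\omega Q_n$. Hence the $e_i(n)$ are determined up to a factor by linear equations with coefficients polynomial in $n$. The coefficients of the series $\hat Q_n=Q_n/h_n$ are therefore rational in $n$. So are $b_n$ and $c_n$, by $z\hat Q_n=c_{n+1}\hat Q_{n+1}+b_n\hat Q_n+\hat Q_{n-1}$.

{\it Algebraic $S$ of degree at least three.}
We first consider a rational solution $A_n$ of (\ref{eq:lax}) whose only finite singularities are simple poles at $0$ and $1$, and for which infinity is a regular singular point. Then $\phi=u_0/z+O(z^{-2})$ in (\ref{eq:Aexp}), and with $u=n+u_0$ we get
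\begin{equation} \label{eq:Amodel}
 A_n=\frac1{z(z-1)}\begin{pmatrix}uz+v_n&-(2u+1)c_n\\2u-1&-uz-v_n\end{pmatrix}.
\end{equation}
For a matrix of this form, (\ref{eq:lax}) holds for all large $n$ if and only if $v_n+v_{n+1}=-(2u+1)b_n$ and
\[ (uz+v_n)^2-(4u^2-1)c_n=u^2z(z-1)+\frac{\alpha^2}{4}(1-z)+\frac{\beta^2}{4}z \]
with constants $\alpha,\beta$. This gives $v_n=-u/2+(\beta^2-\alpha^2)/(8u)$ and the formulas (\ref{eq:model}). The first component of $Y_n'=A_nY_n$ satisfies Riemann's equation with exponents $\pm\alpha/2$ at $0$, $\pm\beta/2$ at $1$, and $-u$, $u+1$ at infinity. In particular, in case (v) the function $S$ is algebraic, by Theorem \ref{thm:lax}(a).

Now let $S$ be algebraic of degree at least three, with rational recurrence coefficients, and take $A_n$ from Theorem \ref{thm:bounded}. The Riccati equation has three algebraic solutions, so all solutions of the traceless system $Y_n'=A_nY_n$ are algebraic. Its singular points are therefore regular and its monodromy is finite. To obtain (v) we only have to show that the poles at $0$ and $1$ are simple.

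Suppose that there is a pole of order $k\geq2$ at $e\in\{0,1\}$. Its leading coefficient is nilpotent, by regularity. So (\ref{eq:square}) holds, and it implies:
\begin{equation} \label{eq:even}
 \text{the orders of $c(n)$ in each class modulo $\Z$ have an even sum.}
\end{equation}
With $r$ from Lemma \ref{lem:local} put $\hat y_n=y_n-r(n)y_{n-1}$. By (\ref{eq:r}),
\[ \hat y_{n+1}=(z-e)y_n+\frac{c(n)}{r(n)}\,\hat y_n. \]
Hence, for large $n$, the sequence $\hat y_n$ satisfies a recurrence (\ref{eq:rec}) with rational coefficients, and $\hat c(n)=c(n-1)r(n)/r(n-1)$ again has property (\ref{eq:even}).

For the differential system this Darboux transformation is a step of Moser's reduction \cite{moser}. In the coordinates $(y_n,\hat y_n)$ the matrix $(z-e)^kA_n$ is strictly upper triangular at $z=e$. Its lower left entry vanishes to second order, for otherwise a shearing by $(z-e)^{1/2}$ would exhibit an irregular singularity. So in the coordinates $((z-e)y_n,\hat y_n)$, and hence in $(\hat y_{n+1},\hat y_n)$, the pole has order at most $k-1$. The order at the other endpoint and the projective monodromy do not change.

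We remove the trace and repeat. Since Section \ref{sec:diff} is formal, we arrive at a system (\ref{eq:Amodel}) whose $c_n$ satisfies (\ref{eq:even}). The poles in (\ref{eq:model}) are paired modulo $\Z$. So the four zeros $u=(\pm\alpha\pm\beta)/2$ must be paired too, which means
\[ \alpha\in\Z, \qquad\text{or}\qquad \beta\in\Z, \qquad\text{or}\qquad \alpha,\beta\in\tfrac12+\Z. \]
Let $g_0$ and $g_1$ be the projective monodromies at $0$ and $1$, acting on the solutions of (\ref{eq:riccati}). They have finite order and multipliers $e^{\pm2\pi i\alpha}$ and $e^{\pm2\pi i\beta}$. Their product fixes $S$, since $S$ is single-valued near infinity. In the first two cases one of them is the identity, so $S$ is rational. In the third both are involutions and $g_0S=g_1S$, so $S$ has at most two branches. Each case contradicts the assumption on the degree of $S$. \qed

Observe that the only measures with unbounded support in Theorem \ref{thm:main} are (i) and (ii). So for $r\geq2$ the recurrence coefficients in Prudnikov's problem are not rational in the degree, and no multiplication of the weight by a rational function or addition of finitely many masses can make them so. Observe also that for an algebraic $S$ in the list, the stabilizer of $S$ in its monodromy group is cyclic. For the Fuss-Catalan moments $\frac1{rk+1}\binom{(r+1)k}{k}$ one has $(zS)^{r+1}=z(zS-1)$, and the monodromy group is the symmetric group on $r+1$ letters. The explicit recurrences known for $r=1$ and $r=2$ therefore have no analogue for any $r\geq3$. We have used the positivity of $\mu$ in an essential way, and we leave open the corresponding classification for complex moment functionals and for multiple orthogonal polynomials.

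\end{document}
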